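# Spectral flow forces bifurcation for every compact Lie group and in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a non-zero $G$-equivariant spectral flow of the Hessians forces bifurcation of critical points, for every compact Lie group $G$. This was known only for the "nice" groups of Smoller and Wasserman. At an isolated singular parameter the condition is also necessary. For several parameters, we show that the entire equivariant odd Chern character of the Hessians forces bifurcation. Without symmetry, so does every non-zero element of every homotopy group of the space of selfadjoint Fredholm operators. The results apply in cases where the Conley index gives no information. The proof attaches a smooth bundle of closed manifolds to a family without bifurcation and computes its torsion.

## 1. Introduction

### 1.1 Setting

Let a compact Lie group $G$ act orthogonally and strongly continuously on a real separable Hilbert space $H$. Let $\mathcal{FS}(H)^G$ be the space of bounded equivariant selfadjoint Fredholm operators, with the norm topology. We write $E^\pm(T)$ for the positive and negative spectral subspaces of $T$.

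A *family* over a space $\Lambda$ consists of $G$-invariant $C^2$ functionals $f_\lambda$, $\lambda\in\Lambda$, on a ball around $0\in H$, such that:

- $f_\lambda(x)$, $\nabla f_\lambda(x)$ and $\nabla^2f_\lambda(x)$ are continuous in $(\lambda,x)$;
- $f_\lambda(0)=0$ and $\nabla f_\lambda(0)=0$;
- the Hessians $L_\lambda=\nabla^2f_\lambda(0)$ are Fredholm.

A parameter $\lambda$ is a *bifurcation point* if $(\lambda,0)$ lies in the closure of $\{(\mu,x):x\ne0,\ \nabla f_\mu(x)=0\}$. The set $\mathrm{Bif}(f)$ of bifurcation points is closed, and it contains no $\lambda$ for which $L_\lambda$ is invertible. For compact $\Lambda$ it is empty exactly when $0$ is the only critical point of every $f_\lambda$ in one fixed ball.

The basic question is which families of Hessians force bifurcation, whatever the higher order terms are.

### 1.2 Previous results

Let $\Lambda=[0,1]$, with $L_0$ and $L_1$ invertible. Fitzpatrick, Pejsachowicz and Recht [FPR] proved that a non-zero spectral flow forces bifurcation; see [PeW] for the regularity used here. Alexander and Fitzpatrick [AF] proved a converse.

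Izydorek, Janczewska and Waterstraat [IJW] introduced the equivariant spectral flow $\mathrm{sf}_G(L)\in RO(G)$. It vanishes on invertible paths, is additive under direct sums, and is invariant under homotopies with invertible ends. In finite dimensions it equals $[E^-(L_0)]-[E^-(L_1)]$. By [IJSW2], these four properties characterise it.

The invariant was designed to detect bifurcation. The best result I know of is that of Izydorek, Janczewska, Starostka and Waterstraat [IJSW1], which extends a theorem of Smoller and Wasserman [SW] for finite Morse indices:

> If $G$ is nice and $\mathrm{sf}_G(L)\neq0$, then there is a bifurcation point.

Here *nice* means that a representation is determined by the $G$-homotopy type of its one-point compactification. The hypothesis enters because the proofs use the equivariant Conley index, which retains only this homotopy type. Already $\mathbb Z/5$ is not nice. One can also use the ordinary spectral flows on fixed subspaces, as in [GPW], but these record only dimensions.

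For several parameters and no symmetry, Portaluri and Waterstraat [PoW] showed that the degree one class of the odd $K$-theory index of $L$ forces bifurcation. Homotopy-theoretic criteria [Al, Ba, Pe] see a vector bundle only through the $J$-homomorphism, which has finite image on reduced $K$-theory.

### 1.3 New results

**Theorem A.** *Let $G$ be any compact Lie group.*

1. *Let $f$ be a family over $[0,1]$ with $L_0,L_1$ invertible. If $\mathrm{sf}_G(L)\ne0$ in $RO(G)$, then $f$ has a bifurcation point.*
2. *Let $L$ be a path in $\mathcal{FS}(H)^G$ that is invertible except at one interior point $\lambda_0$. If $\mathrm{sf}_G(L)=0$, then over a neighbourhood of $\lambda_0$ there is a family with Hessians $L_\lambda$ and no bifurcation point.*

Part 1 is the degree one case of a general theorem. To state it, we recall the Atiyah–Singer index [AS].

Let $(\Lambda,A)$ be a finite CW pair. Let $T$ be a continuous family of complex selfadjoint Fredholm operators over $\Lambda$, invertible over $A$. Let $Q_\infty=I\oplus(-I)$ on $\ell^2\oplus\ell^2$. The homotopy class of $T\oplus Q_\infty$ defines $\operatorname{ind}T\in K^1(\Lambda,A)$, with the following standard properties.

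- **(I1)** The index is natural, additive, homotopy invariant, and zero for invertible families.
- **(I2)** In finite dimensions, $\operatorname{ind}T=\pm\delta[E^-(T|_A)]$, where $\delta:K^0(A)\to K^1(\Lambda,A)$ is the coboundary.
- **(I3)** If $A=\emptyset$ and $\operatorname{ind}T=0$, then $T\oplus Q_\infty$ is homotopic to an invertible family.

Now let $L:\Lambda\to\mathcal{FS}(H)^G$ be invertible over $A$. For a complex irreducible representation $\rho$, let $L^\rho$ be the induced family on $\operatorname{Hom}_G(\rho,H\otimes\mathbb C)$. Locally in $\lambda$, the kernels of $L_\lambda$ lie in finite-dimensional spectral subspaces of constant isomorphism type. By compactness, all but finitely many $L^\rho$ are therefore invertible everywhere. Define
$$
\mathrm{Sf}_G(L)=\sum_\rho \operatorname{ch}(\operatorname{ind}L^\rho)\otimes[\rho]\ \in\ H^{\rm odd}(\Lambda,A;\mathbb Q)\otimes R(G).
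$$

**Theorem B.** *Let $G$ be any compact Lie group and $(\Lambda,A)$ a finite CW pair with $\Lambda$ connected. Let $f$ be a family over $\Lambda$ whose Hessians are invertible over $A$ and at one point of $\Lambda$ at least. If $\mathrm{Sf}_G(L)\neq0$, then $f$ has a bifurcation point.*

One invertible Hessian is needed even when $A=\emptyset$. Indeed, $f_\lambda(x)+w^3+w|x|^2$ on $H\oplus\mathbb R$ never bifurcates.

Without symmetry and over discs, we obtain an integral result. Let $\mathcal{FS}^i$ be the space of real selfadjoint Fredholm operators with essential spectrum on both sides of $0$. Its invertible elements form a contractible subspace. So if $L$ is defined over $D^k$ and invertible over $S^{k-1}$, then $L\oplus Q_\infty$ defines a class
$$
[L]\in\pi_k(\mathcal{FS}^i)\cong\widetilde{KO}(S^{k-1})\cong
\begin{cases}\mathbb Z,&k\equiv1\pmod4,\\ \mathbb Z/2,&k\equiv2,3\pmod 8,\\0,&\text{otherwise.}\end{cases}
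$$

**Theorem C.** *Let $k\geq1$, and let $f$ be a family over $D^k$ with Hessians invertible over $S^{k-1}$. If $[L]\ne0$, then $f$ has a bifurcation point.*

The zero class contains invertible families, which never bifurcate. Thus Theorem C determines exactly which homotopy classes force bifurcation.

**Corollary D.** *Let $f$ be a family over a connected $n$-manifold $\Lambda$ without boundary. Suppose that $\Lambda_0=\{\lambda:L_\lambda\text{ is invertible}\}$ is non-empty and that $\mathrm{Sf}_G(L)$ pairs non-trivially with a class in $H_d(\Lambda,\Lambda_0;\mathbb Q)$. Then $\mathrm{Bif}(f)$ has covering dimension at least $n-d$.*

The pairing is defined by representing the homology class on a finite CW pair.

### 1.4 Two examples

**Fivefold symmetry.** Let the generator of $\mathbb Z/5$ act on $V=\mathbb C^2$ by $e^{2\pi i/5}$ and on $W=\mathbb C^2$ by $e^{4\pi i/5}$. Put $L_\lambda=\lambda(I_V\oplus-I_W)$ for $\lambda\in[-1,1]$. The spectral flow vanishes on every fixed subspace.

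Squaring the coordinates gives an equivariant map $S(V)\to S(W)$ of degree $4$. Modifying it near one orbit gives one of degree $-1$, which is a $G$-homotopy equivalence. So the equivariant Conley indices at the two ends agree. Nevertheless, by Theorem A, every invariant family with these Hessians bifurcates.

**Five parameters.** For $(t,q)\in\mathbb R\oplus\mathbb H$, put
$$
L_{(t,q)}(v,w)=(tv+qw,\ \bar qv-tw),\qquad v,w\in\mathbb H^m .
$$
All spectral flows between invertible parameters vanish. The negative bundle over $S^4$ represents $m$ times a generator of $\widetilde{KO}(S^4)$, and its image under $J$ vanishes when $24\mid m$. Theorem C gives bifurcation for every $m\ge1$.

### 1.5 Method, credits and scope

We replace the homotopy type supplied by the Conley index with a diffeomorphism type. To an isolated critical point we attach a closed $G$-manifold. It varies in a smooth bundle as long as there is no bifurcation, and at a non-degenerate critical point it is $S(E^+\oplus\mathbb R)\times S(E^-\oplus\mathbb R)$. Torsion invariants of this bundle then recover the equivariant Chern character of $E^-$.

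The construction is a variant of Guillermou's doubling trick, as used in [ACGK], and is related to Waldhausen's tubes. In symplectic topology, tubes have been combined with Bökstedt's theorem in [ACGK] and with higher torsion in [AIS]. Recovering representations from torsion and Dirichlet $L$-values goes back to Franz and de Rham [dR]. The main external input is a formula of Bismut and Goette, stated in Section 4.

For general $G$ and $\Lambda$, I do not decide whether index classes of finite order force bifurcation.

## 2. Reduction to finite dimensions

In this section $\Lambda$ is compact. Call $L:\Lambda\to\mathcal{FS}(H)^G$ *reducible* if it is homotopic in $\mathcal{FS}(H)^G$ to an invertible family. No boundary condition is imposed on this homotopy. For example, $L$ is reducible if $\Lambda$ is contractible and one $L_\lambda$ is invertible.

**Lemma 1.** *If $L$ is reducible, there is a continuous family $K$ of equivariant selfadjoint operators, with ranges in a fixed finite-dimensional invariant subspace $V_0$, such that $L+K$ is invertible.*

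*Proof.* Let $L^t$ be a homotopy with $L^0$ invertible and $L^1=L$. By compactness there is $\delta>0$ such that no $L^t_\lambda$ has essential spectrum in $(-\delta,\delta)$.

Suppose that $T$ is a continuous, invertible, equivariant selfadjoint family with $T-L^t$ compact. Put $\theta(x)=\operatorname{sgn}(x)\max(|x|,\delta)$. The function $\theta(x)-x$ vanishes on the essential spectra, so $\theta(T)$ has the same properties as $T$. Moreover $\|\theta(T)^{-1}\|\le1/\delta$. Hence $\theta(T)+L^{t'}-L^t$ is an invertible compact perturbation of $L^{t'}$ whenever $\sup_\lambda\|L^{t'}_\lambda-L^t_\lambda\|<\delta$.

Starting at $t=0$, finitely many such steps give a continuous family $K'$ of compact operators with $L+K'$ invertible. By the Peter–Weyl theorem, there are equivariant orthogonal projections $P_n$ of finite rank converging strongly to $I$. Then $P_nK'_\lambda P_n\to K'_\lambda$ in norm, uniformly in $\lambda$. Take $K=P_nK'P_n$ with $n$ large. ∎

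**Lemma 2.** *Let $f$ have no bifurcation point, and let $L$ be reducible. Then there is a family $\varphi$ without bifurcation points on a finite-dimensional representation $V$, whose Hessians $\ell$ have the following property. For a constant invertible $Q$ and an invertible family $T$, the families $L\oplus Q$ and $T\oplus\ell$ are homotopic in $\mathcal{FS}(H\oplus V)^G$, through families that are invertible at exactly the same parameters as $L$.*

*Proof.* Take $K$ and $V_0$ from Lemma 1, and let $T=L+K$. Split $K=K_+-K_-$ into positive and negative parts. Put
$$
V=V_0\oplus V_0,\qquad Q=I\oplus(-I),\qquad B=(K_+^{1/2},K_-^{1/2}):H\to V.
$$
Then $B$ is continuous in $\lambda$ and equivariant, and $B^*QB=K$. Consider
$$
\tilde f_\lambda(x,v)=f_\lambda(x)+\tfrac12\langle Q(v-B_\lambda x),v-B_\lambda x\rangle .
$$
Its critical points are the pairs $(x,B_\lambda x)$ with $\nabla f_\lambda(x)=0$. Its second derivative in $x$ at the origin is the invertible operator $T_\lambda$.

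By the implicit function theorem, $\nabla_x\tilde f_\lambda(x,v)=0$ has a unique small solution $x=\xi_\lambda(v)$, for $v$ in a ball independent of $\lambda$. The map $\xi_\lambda$ is equivariant, and $\xi$ and $D_v\xi$ are jointly continuous. Set $\varphi_\lambda(v)=\tilde f_\lambda(\xi_\lambda(v),v)$. Since $\nabla\varphi_\lambda(v)=Q(v-B_\lambda\xi_\lambda(v))$, this is a family in our sense, with Hessians
$$
\ell=Q-QBT^{-1}B^*Q.
$$
Its critical points give critical points of $\tilde f$, so it has no bifurcation point.

The Hessian of $\tilde f$ equals both $C_1^*(L\oplus Q)C_1$ and $C_2^*(T\oplus\ell)C_2$, where
$$
C_1(x,v)=(x,\,v-Bx),\qquad C_2(x,v)=(x-T^{-1}B^*Qv,\ v).
$$
Scaling the off-diagonal entries deforms $C_1$ and $C_2$ to the identity through equivariant isomorphisms. This gives the homotopy. ∎

## 3. A closed manifold attached to an isolated critical point

**Proposition 3.** *Let $Y$ be a compact smooth manifold with boundary. Let $\varphi$ be a family over $Y$, without bifurcation points, on a finite-dimensional representation $V$. Suppose that its Hessians $\ell$ are invertible over $\partial Y$, with spectral bundles $E^\pm\to\partial Y$.*

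*Then there is a smooth bundle $M\to Y$ with closed fibres, and a smooth $G$-action on $M$ preserving each fibre, such that*
$$
M|_{\partial Y}\ \cong\ S(E^+\oplus\mathbb R)\times_{\partial Y}S(E^-\oplus\mathbb R)
$$
*as smooth bundles with $G$-action.*

*Proof.* **Step 1: normalisation.** Attach an outer collar to $Y$. Along it, first deform $\varphi_y$ linearly to $\frac12\langle\ell_yx,x\rangle$. Next deform $\ell$ to a nearby smooth family, and then linearly to twice its sign. The Hessians stay invertible, so no bifurcation point appears.

We may therefore assume that the $E^\pm$ are smooth bundles near $\partial Y$, and that there
$$
\varphi_y(x)=|x_+|^2-|x_-|^2,\qquad x=x_++x_-\in E_y^+\oplus E^-_y. \tag{1}
$$
Replace $\varphi_y(x)$ by $r^{-2}\varphi_y(rx)$ with $r$ small. This preserves (1), and now $\nabla\varphi_y(x)\neq0$ for all $y$ and all $0<|x|\le2$.

**Step 2: the bundle.** Fix a smooth non-decreasing function $\beta$ with $\beta(z)=-1$ for $z\le\frac12$ and $\beta(z)=1$ for $z\ge\frac34$. For $\varepsilon>0$ put
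$$
h(z,u)=\varepsilon\,\bigl(u^3-3\beta(z)u\bigr).
$$
Let $\Sigma=\{(x,z)\in V\oplus\mathbb R:|x|^2+z^2=1\}$, and define
$$
F_y:\Sigma\times\mathbb R\to\mathbb R,\qquad F_y(x,z,u)=\varphi_y(x)-h(z,u).
$$
All the zero sets $F_y^{-1}(0)$ lie in one compact set. We claim that, for small $\varepsilon$, zero is a regular value of every $F_y$.

At a critical point we have $u^2=\beta(z)$, so $z>\frac12$ and $|u|\le1$. On this part of $\Sigma$ we use $x$ as a coordinate, with $z=\sqrt{1-|x|^2}$. The remaining critical point equation is
$$
\nabla\varphi_y(x)=3\varepsilon u\,\beta'(z)\,x/z. \tag{2}
$$
For $\frac12\le z\le\frac34$, the left side is bounded away from zero uniformly in $y$, while the right side is $O(\varepsilon)$. So for small $\varepsilon$ we must have $z>\frac34$. Then (2) gives $x=0$, and $u=\pm1$. At these points $F_y=\pm2\varepsilon\neq0$. This proves the claim.

Fix such an $\varepsilon$, also satisfying $2\varepsilon<\frac7{16}$ and $3\varepsilon\max\beta'<1$.

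Approximate $\varphi$ by a function that is smooth in $(y,x)$, uniformly on $|x|\leq 1$ together with the first $x$-derivatives. By averaging and a partition of unity, we can keep it $G$-invariant and unchanged near $\partial Y$. The approximation may have new critical points, but zero remains a regular value of each $F_y$ if it is close enough. By Ehresmann's theorem, $M=\{F=0\}\to Y$ is then a smooth bundle with closed fibres.

**Step 3: the fibres over the boundary.** Put
$$
a_\pm(z,u)=\tfrac12\bigl(1-z^2\pm h(z,u)\bigr).
$$
By (1), for $y\in\partial Y$ we have
$$
M_y=\bigl\{(x_+,x_-,z,u):\ |x_+|^2=a_+(z,u),\ |x_-|^2=a_-(z,u)\bigr\}. \tag{3}
$$
Consider the compact plane region
$$
\Omega=\{a_+\ge0,\ a_-\ge0\}=\{(z,u):|h(z,u)|\le1-z^2\},
$$
which does not depend on $y$. We show that it is a quadrilateral.

The functions $a_\pm$ have no critical points. Indeed, $\partial_ua_\pm=0$ forces $z>\frac12$ and $|u|\le1$, and then $2\partial_za_\pm=-2z\mp3\varepsilon\beta'(z)u<0$. Their common zeros are the four points $(-1,0)$, $(1,0)$ and $(1,\pm\sqrt3)$. At each of these, $z\ne0$ and $\partial_uh\neq0$, so $da_+$ and $da_-$ are independent. Thus $\Omega$ is a smooth surface with exactly four corners.

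Next, $\Omega$ is contractible. For $z\ge\frac34$ the function $h$ is independent of $z$, so decreasing $z$ deforms $\Omega$ onto $\Omega\cap\{z\le\frac34\}$. For fixed $z\in[-1,\frac34]$, the odd cubic $h(z,\cdot)$ is either monotone or has local extreme values of modulus at most $2\varepsilon<\frac7{16}\le1-z^2$. In both cases the slice of $\Omega$ is an interval centred at $u=0$. Scaling $u$ now contracts the region onto a segment.

So $\Omega$ is a disc with four corners, and its sides lie alternately in $\{a_+=0\}$ and $\{a_-=0\}$. Choose a diffeomorphism of surfaces with corners
$$
(s_+,s_-):\Omega\to[-1,1]^2
$$
that takes the two sides $\{a_+=0\}$ to $\{s_+^2=1\}$, and hence the other two to $\{s_-^2=1\}$. The functions $a_\pm$ and $1-s_\pm^2$ vanish to first order on the same sides and are positive elsewhere. Hence $a_\pm=b_\pm^2(1-s_\pm^2)$, with $b_\pm$ smooth and positive on $\Omega$. By (3), the map
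$$
(x_+,x_-,z,u)\longmapsto\bigl((x_+/b_+,\,s_+),\ (x_-/b_-,\,s_-)\bigr)
$$
is an equivariant diffeomorphism from $M_y$ to $S(E_y^+\oplus\mathbb R)\times S(E_y^-\oplus\mathbb R)$. It depends smoothly on $y$. ∎

## 4. Torsion recovers the negative bundle

### 4.1 The Bismut–Goette formula

For $a\in\mathbb R/\mathbb Z$ and an integer $p\ge0$, let $Z_p(a,s)$ be the meromorphic continuation of
$$
\sum_{n\ge1}\bigl(e^{2\pi ina}+(-1)^pe^{-2\pi ina}\bigr)n^{-s},
\qquad\text{and put}\qquad z_p(a)=\frac{\partial Z_p}{\partial s}(a,-p).
$$
Let $g$ act fibrewise, with finite order, on a real vector bundle $E$. Let $E_a\subset E\otimes\mathbb C$ be its eigenbundle for the eigenvalue $e^{2\pi ia}$. The additive genus denoted ${}^0\!J_g$ in [BG] has the form
$$
\Theta_g(E)=\kappa\operatorname{rank}E+\sum_{p\ge0}\kappa_p\sum_a z_p(a)\operatorname{ch}_p(E_a). \tag{4}
$$
Here $\operatorname{ch}_p$ has degree $2p$, and $\kappa$ and $\kappa_p\neq0$ are universal constants. Their values depend on normalisations and will not matter.

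We use the following case of the results of [BG], with trivial flat coefficients.

**Theorem (Bismut–Goette).** *Let $M\to Y$ be a smooth bundle with closed fibres, on which a finite group $G$ acts smoothly, preserving each fibre. Equip the flat graded bundle of fibre cohomology with a $G$-invariant parallel metric, assuming that one exists. Let $g\in G$.*

*(a) The equivariant analytic torsion form, corrected by the secondary form comparing the $L^2$ metric on cohomology with the parallel metric, is closed. Its class $\tau_g(M)\in H^{\rm even}(Y;\mathbb C)$ is independent of the invariant fibre metric and horizontal distribution, and is natural under pullback.*

*(b) Suppose that $M$ has an invariant fibrewise Morse function with an invariant fibrewise Morse–Smale gradient. Suppose also that:*

- *the critical set is a disjoint union of $G$-fixed sections $c$;*
- *$G$ preserves the orientations of the unstable spaces;*
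- *the Thom–Smale differential vanishes, and the critical points give an orthonormal basis of the fibre cohomology.*

*Then, with $T^s_c$ and $T^u_c$ the stable and unstable vertical tangent bundles,*
$$
\tau_g(M)=\sum_c(-1)^{\operatorname{ind}c}\bigl(\Theta_g(T^s_c)-\Theta_g(T^u_c)\bigr). \tag{5}
$$

Part (a) follows from the transgression and anomaly formulas of [BG], which extend those of Bismut and Lott [BL] to group actions. Part (b) is the main comparison formula [BG, Theorem 0.1]. Its Mathai–Quillen term vanishes because the coefficient metric is parallel. Its finite-dimensional torsion term vanishes because the Thom–Smale complex has zero differential and a parallel metric.

Theorem A uses only the component of degree zero. That component is equivariant Ray–Singer torsion, for which the comparison formula is due to Bismut and Zhang [BZ].

### 4.2 An independence lemma

**Lemma 4.** *Let $m\ge1$ and $p\ge0$. Let $n:\mathbb Z/m\to\mathbb C$ be supported on the units and satisfy $n(-j)=(-1)^pn(j)$. If $p=0$, assume also that $\sum_jn(j)=0$. If*
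$$
\sum_j n(j)\,z_p(bj/m)=0\qquad\text{for every unit } b \text{ modulo } m, \tag{6}
$$
*then $n=0$.*

*Proof.* Expand $n=\sum c_\chi\chi$ in Dirichlet characters modulo $m$. Only characters with $\chi(-1)=(-1)^p$ occur, and the principal character does not occur if $p=0$.

For $\operatorname{Re}s<0$, Hurwitz's formula gives
$$
Z_p(a,s)=\gamma_p(s)\sum_{t\in a+\mathbb Z,\ t\neq0}\operatorname{sgn}(t)^p|t|^{s-1},
$$
where
$$
\gamma_p(s)=2\Gamma(1-s)(2\pi)^{s-1}\cdot
\begin{cases}\sin(\pi s/2),&p\text{ even},\\ i\cos(\pi s/2),&p\text{ odd}.\end{cases}
$$
Consequently, for the characters that occur,
$$
\sum_j\chi(j)Z_p(bj/m,s)=2\,\overline{\chi(b)}\,\gamma_p(s)\,m^{1-s}L(1-s,\chi).
$$
The function $\gamma_p$ has a simple zero at $s=-p$, and $L(1-s,\chi)$ is holomorphic there. Differentiating at $s=-p$, we see that (6) becomes
$$
\sum_\chi c_\chi L(p+1,\chi)\,\overline{\chi(b)}=0\qquad\text{for every unit }b.
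$$
Thus $c_\chi L(p+1,\chi)=0$ for each $\chi$. Finally $L(p+1,\chi)\ne0$, by the Euler product if $p\geq1$ and by Dirichlet's theorem if $p=0$. ∎

### 4.3 The vanishing theorem in finite dimensions

**Proposition 5.** *In the situation of Proposition 3, let $Y$ be connected, oriented and of dimension $2p+1$, with $\partial Y\ne\emptyset$. Then for every complex irreducible representation $\rho$ of $G$,*
$$
n_\rho:=\int_{\partial Y}\operatorname{ch}_p\bigl(\operatorname{Hom}_G(\rho,E^-\otimes\mathbb C)\bigr)=0 .
$$

*Proof.* Suppose first that $G=\langle g\rangle$ is cyclic of order $m$. For $j\in\mathbb Z/m$ put
$$
n(j)=\int_{\partial Y}\operatorname{ch}_p(E^-_{j/m}).
$$
Complex conjugation gives $n(-j)=(-1)^pn(j)$. We prove $n=0$ by induction on $m$, by checking the remaining hypotheses of Lemma 4.

*Support.* Suppose that $\gcd(j,m)>1$, and let $C\subset G$ be the subgroup of that order. It acts trivially on $E^-_{j/m}$. At points of $V^C$ the gradient of $\varphi_y$ lies in $V^C$. Hence $\varphi|_{V^C}$ is a $G/C$-invariant family without bifurcation points, and its negative bundle is $(E^-)^C$. By induction, $n(j)=0$. Thus $n$ is supported on the units. For $m=1$ this step is vacuous.

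*The torsion identity.* Apply Proposition 3 to the family
$$
\varphi_y(x)+\varphi_y(x')-t_0^2+t_1^2+t_2^2\qquad\text{on }V\oplus V\oplus\mathbb R^3 .
$$
It has no bifurcation point. Its negative and positive bundles over $\partial Y$ are
$$
U=E^-\oplus E^-\oplus\mathbb R,\qquad W=E^+\oplus E^+\oplus\mathbb R^2,
$$
and $G$ preserves the orientations of their fibres. We obtain a bundle $M\to Y$ extending $S(U\oplus\mathbb R)\times_{\partial Y}S(W\oplus\mathbb R)$.

Since $Y$ is connected, all fibres are diffeomorphic to one product $S^d\times S^e$, with $d$ odd and $e>0$ even. The number $d$ is the least odd degree in which the fibre has cohomology. So $\operatorname{rank}E^-$ is constant on $\partial Y$. For $p=0$, this says that $\sum_jn(j)=0$.

Each integral cohomology group of the fibre is $0$ or $\mathbb Z$. Giving the generators length one defines a $G$-invariant parallel metric. Hence $\tau_{g'}(M)$ is defined for every $g'\in G$.

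Over $\partial Y$, take the sum of the height functions of the two spheres, with the product of the round metrics. Its gradient is invariant and fibrewise Morse–Smale. It has four critical sections, of indices $0,d,e,d+e$. These give generators of the integral cohomology, so (5) applies.

Label the sections by $(\sigma,\sigma')\in\{\pm1\}^2$, using $+1$ for the minimum and $-1$ for the maximum on each sphere. Then $(-1)^{\operatorname{ind}}=\sigma$ and $T^s-T^u=\sigma U+\sigma'W$. Therefore
$$
\tau_{g'}(M)|_{\partial Y}=\sum_{\sigma,\sigma'}\sigma\bigl(\sigma\,\Theta_{g'}(U)+\sigma'\,\Theta_{g'}(W)\bigr)=4\,\Theta_{g'}(U).
$$
This class extends over $Y$, so its integral over $\partial Y$ vanishes. The rank term in (4) and the trivial summand of $U$ contribute constants. These also integrate to zero over $\partial Y$, including when $p=0$. Taking $g'=g^b$ gives (6). Lemma 4 now yields $n=0$.

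*General $G$.* Consider the finite sum $\psi=\sum_\rho n_\rho\chi_\rho$, where $\chi_\rho$ is the character of $\rho$. If $g$ has finite order $m$, then $\psi(g)=\sum_je^{2\pi ij/m}n(j)$, with $n$ formed for the subgroup $\langle g\rangle$. So $\psi(g)=0$.

Elements of finite order are dense in $G$, because the closure of any cyclic subgroup is a product of a torus and a finite group. Hence $\psi=0$, and every $n_\rho$ vanishes. ∎

## 5. Proofs of the bifurcation theorems

In the first three proofs we assume that $f$ has no bifurcation point and show that the invariant vanishes.

### Proof of Theorem A(1)

The path $L$ is reducible. Lemma 2 and the four properties of $\mathrm{sf}_G$ give
$$
\mathrm{sf}_G(L)=\mathrm{sf}_G(\ell)=[E^-(\ell_0)]-[E^-(\ell_1)].
$$
Proposition 5, with $Y=[0,1]$ and $p=0$, shows that these two representations have isomorphic complexifications. They are therefore isomorphic, and $\mathrm{sf}_G(L)=0$. ∎

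### Proof of Theorem B

We prove that the component of degree $2p+1$ vanishes, by induction on $p$ and for all $(\Lambda,A,f)$ simultaneously.

*Reduction to a manifold with boundary.* By Thom's theorem, $H_{2p+1}(\Lambda,A;\mathbb Q)$ is spanned by images of fundamental classes of compact connected oriented smooth manifolds $(Y,\partial Y)$.

If such a $Y$ is closed, homotope its map to $\Lambda$ so that a small disc goes to a parameter with invertible Hessian, and remove the interior of the disc. By excision, this does not change the pairing with $\mathrm{Sf}_G(L)$.

Pullbacks of $f$ have no bifurcation points. It therefore suffices to prove that
$$
\langle\mathrm{Sf}_G(L),[Y,\partial Y]\rangle=0 \tag{7}
$$
for a family without bifurcation points over such a $Y$, where $\partial Y\neq\emptyset$ and $L$ is invertible over $\partial Y$.

*Making $L$ reducible.* Consider the absolute indices $\operatorname{ind}L^\rho\in K^1(Y)$. Their Chern characters vanish in degrees below $2p+1$, by the induction hypothesis for $(Y,\emptyset)$. They vanish in all other degrees because $H^i(Y;\mathbb Q)=0$ for $i\ge2p+1$. So these indices have finite order.

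Let $\mathcal R$ be the finite set of $\rho$ for which $L^\rho$ is not everywhere invertible. Choose $N\geq1$ that annihilates their absolute indices.

Replace $f$ by the direct sum of $2N$ copies of itself on $H^{2N}=(H\otimes\mathbb C)^N$. For each $\rho\in\mathcal R$, add the fixed quadratic form with Hessian $I_\rho\otimes Q_\infty$, on the real Hilbert space underlying $\rho\otimes(\ell^2\oplus\ell^2)$. The new family has no bifurcation point, and the left side of (7) is multiplied by $2N$.

The new Hessians are complex linear. For $\rho\in\mathcal R$, they act on the $\rho$-isotypic component as $I_\rho\otimes((L^\rho)^{\oplus N}\oplus Q_\infty)$. By (I3), this is homotopic to an invertible family. On the sum of the other components they are already invertible. Thus we may assume that $L$ is reducible.

*Conclusion.* Lemma 2 and (I1) give $\mathrm{Sf}_G(L)=\mathrm{Sf}_G(\ell)$, relative to $\partial Y$. By (I2), the left side of (7) is $\pm\sum_\rho n_\rho[\rho]$. This vanishes by Proposition 5. ∎

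### Proof of Theorem C

The case $k=1$ is contained in Theorem A, so let $k\ge2$. Since $D^k$ is contractible, Lemma 2 applies. By adding fixed non-degenerate quadratic forms to $\varphi$, we may assume that the ranks $d$ of $E^-$ and $e$ of $E^+$ satisfy $0<d<e$.

We claim that $E^-\to S^{k-1}$ is stably trivial. The group $\widetilde{KO}(S^{k-1})$ is non-zero in two cases.

*Case $k-1=4i$.* The Chern character of the complexification is injective on $\widetilde{KO}(S^{4i})\cong\mathbb Z$. The claim follows from Proposition 5 with $p=2i$.

*Case $k-1\equiv1,2\pmod8$.* The bundle $M\to D^k$ of Proposition 3 is trivial. Consider the fibrewise map
$$
S^{k-1}\times S^d\hookrightarrow S^{k-1}\times(S^e\times S^d)\cong M|_{S^{k-1}}\longrightarrow S(E^-\oplus\mathbb R).
$$
Since $0<d<e$, each arrow induces an isomorphism on the $d$-th homology of the fibres. By Dold's theorem, the composite is a fibre homotopy equivalence. In these dimensions the $J$-homomorphism is injective on $\widetilde{KO}(S^{k-1})\cong\mathbb Z/2$, by Adams [Ad]. This proves the claim.

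After adding further fixed quadratic forms, the map $\lambda\mapsto E^-_\lambda$ from $S^{k-1}$ to the Grassmannian is therefore null-homotopic. So $\ell|_{S^{k-1}}$ extends to an invertible symmetric family $\ell'$ over $D^k$. The linear homotopy from $\ell$ to $\ell'$ is constant over the boundary, and it consists of Fredholm operators because $V$ is finite-dimensional. Together with Lemma 2, this gives $[L]=0$. ∎

### Proof of Corollary D

Write $Z=\mathrm{Bif}(f)$, and suppose that $\dim Z<n-d$. Alexander duality identifies $H_i(\Lambda,\Lambda\setminus Z;\mathbb Q)$ with the compactly supported Čech cohomology of $Z$ in degree $n-i$, with coefficients in the rational orientation system. These groups therefore vanish for $i\le d$.

The case $i=1$ shows that $\Lambda\setminus Z$ is connected. The case $i=d$ shows that the given class comes from $H_d(\Lambda\setminus Z,\Lambda_0;\mathbb Q)$. Represent it on a connected finite CW pair mapping to $(\Lambda\setminus Z,\Lambda_0)$, with image meeting $\Lambda_0$. The pulled-back family has no bifurcation point, which contradicts Theorem B. ∎

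## 6. The converse: proof of Theorem A(2)

Take $\lambda_0=0$ and let $N=\ker L_0\neq0$. On a small interval $I$ around $0$, the spectral projections $P_\lambda$ for the eigenvalues near zero are continuous in $\lambda$. Conjugate $L_\lambda$ by the orthogonal polar part of $P_\lambda P_0+(1-P_\lambda)(1-P_0)$. This is an equivariant change of variables, after which
$$
L_\lambda=\ell_\lambda\oplus L'_\lambda\quad\text{on }N\oplus N^\perp,
$$
with $L'_\lambda$ invertible and $\ell_0=0$. It suffices to construct the family on $N$ and then add the quadratic form of $L'_\lambda$.

Since $\mathrm{sf}_G(L)=0$, the representations $E^-(\ell_\lambda)$, $\lambda\neq0$, are all isomorphic. Let $\mathcal S$ be the set of invertible equivariant symmetric operators on $N$ of norm less than $2$ whose negative space has this isomorphism type. It is open in the space of equivariant symmetric operators. It is also path connected: deforming each operator to its sign retracts it onto a product of real, complex and quaternionic Grassmannians.

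Fix $Q\in\mathcal S$ and put $\sigma_\lambda=\|\ell_\lambda\|$. Since $I\setminus\{0\}$ consists of two intervals, there is a continuous map $R_\lambda(s)\in\mathcal S$, defined for $\lambda\ne0$ and $s\in\mathbb R$, with
$$
R_\lambda(s)=\ell_\lambda/\sigma_\lambda\quad(s\le-1),\qquad R_\lambda(s)=Q\quad(s\ge0).
$$
By smoothing in $s$, we may assume that all $s$-derivatives exist and are jointly continuous. Put $S_0(t)=Q$ and
$$
S_\lambda(t)=R_\lambda\bigl(\eta(\lambda)(t-\log|\lambda|)\bigr),\qquad\lambda\ne0 .
$$
Here $\eta>0$ is continuous on $I\setminus\{0\}$ and so small that, for all $t$,
$$
\|S_\lambda'(t)\|<\|S_\lambda(t)^{-1}\|^{-1},\qquad\|S_\lambda''(t)\|\le1. \tag{8}
$$
Define $f_\lambda(0)=0$ and
$$
f_\lambda(x)=\tfrac12\bigl(\sigma_\lambda+|x|^2\bigr)\,\bigl\langle S_\lambda(\log|x|)\,x,x\bigr\rangle .
$$
These functions are $G$-invariant.

*Regularity.* Near a point $(\lambda,0)$ with $\lambda\neq0$, we have $S_\lambda(\log|x|)=\ell_\lambda/\sigma_\lambda$. So the Hessian at the origin is $\ell_\lambda$. For $|x|\ge|\lambda|$, we have $S_\lambda(\log|x|)=Q$. Thus $f$ and its first two $x$-derivatives are jointly continuous away from $(0,0)$.

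They are also continuous at $(0,0)$, where the Hessian is $\ell_0=0$. Indeed, $S$, $S'$ and $S''$ are uniformly bounded, so
$$
D^i_xf_\lambda(x)=O\bigl((\sigma_\lambda+|x|^2)\,|x|^{2-i}\bigr),\qquad i=0,1,2.
$$

*Critical points.* Let $x\neq0$. Write $w=\sigma_\lambda+|x|^2$, and evaluate $S=S_\lambda$ and $S'=S'_\lambda$ at $\log|x|$. Then
$$
\nabla f_\lambda(x)=w\,Sx+\langle Sx,x\rangle\,x+\frac{w\,\langle S'x,x\rangle}{2|x|^2}\,x .
$$
If this vanishes, then $Sx=\mu x$ for a real number $\mu$ satisfying
$$
\mu\,(w+|x|^2)=-\frac{w\,\langle S'x,x\rangle}{2|x|^2}.
$$
Hence $|\mu|\le\frac12\|S'\|<\|S^{-1}\|^{-1}$, by (8). This is impossible for an eigenvalue of $S$. So $0$ is the only critical point of every $f_\lambda$. ∎
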